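\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\be}{\mathfrak b}
\newcommand{\de}{\mathfrak d}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tR}{\widetilde R}
\newcommand{\ap}{\alpha}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
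\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Adjoint invariants of Lie algebras and free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 13A50, 17B05, 52C35}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Everything below is defined over an algebraically closed field $\bbk$ of characteristic $0$.
We ask how much of the classical theory of the adjoint representation survives for an arbitrary
connected linear algebraic group $Q$ with Lie algebra $\q$. For reductive $Q$, three facts are basic:
\begin{itemize}
\item $\q$ is \emph{quadratic}, i.e., it has a non-degenerate invariant symmetric bilinear form, and its
Cartan subalgebras are commutative;
\item the algebra $\bbk[\q]^Q$ is finitely generated, and even polynomial;
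\item the root hyperplanes form a free arrangement. Its exponents are the degrees of the basic invariants
minus one, and they can be read off from the heights of the roots.
\end{itemize}

A systematic study of the non-reductive case was begun by Panyushev \cite{p07}. He showed that the
adjoint representation has a generic stabiliser exactly when the Cartan subalgebras are commutative,
and that $\bbk[\q]^Q$ is polynomial whenever the unipotent radical of $Q$ is commutative
\cite[Prop.\,2.5, Thm.\,6.2]{p07}. Polynomiality is also known for truncated current algebras of
semisimple Lie algebras \cite{takiff,rt,ms}, with extensions in \cite{p07,py}, for some of their
fixed-point subalgebras \cite{p09}, and under a positivity condition on the weights of the unipotent
radical \cite{osy}. These results concern particular families. To our knowledge there has been no
criterion covering all $Q$, and it has not been known whether $\bbk[\q]^Q$ is always finitely generated.
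We give such a criterion and show that finite generation can fail. The third fact above turns out to be
the key: polynomiality is governed by the freeness of an arrangement, or of a module of the same nature.

Let $\q=\g\ltimes\ut$ be a Levi decomposition, $\te$ a Cartan subalgebra of the reductive part $\g$, and
$W$ the Weyl group. The kernels of the non-zero weights of $\te$ in $\q$ form the
\emph{root arrangement} $\cA(\q)$. A \emph{flat} is an intersection $X$ of some of these hyperplanes
($X=\te$ is allowed), and $\q^X$ denotes its centraliser. Thus $\h=\q^\te=\te\oplus\z$, with
$\z=\ut^\te$, is a Cartan subalgebra of $\q$. So that irrational arrangements can occur, our Lie algebras
are only required to be almost algebraic; see Section~\ref{s:prelim}.

We attach to $\q$ a graded $\bbk[\te]$-module $M(\q)$. If $\h$ is commutative, it is obtained as follows.
For a hyperplane $H\in\cA(\q)$, restrict the invariants of $\q^H$ to $\h$ and keep the terms of
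degree one on $\z$. They span a submodule of $\bbk[\te]\otimes\z^*$, and $M(\q)$ is the intersection of these
submodules over all $H$. The general case is Definition~\ref{df:M}.

\begin{thm}\label{t:A}
For any $\q$, the algebra $\bbk[\q]^Q$ is polynomial if and only if
\begin{itemize}
\item[\sf (a)] the adjoint invariants of $\q^X$ form a polynomial algebra for every flat $X$ of
codimension at most two, and
\item[\sf (b)] $M(\q)$ is a free $\bbk[\te]$-module.
\end{itemize}
In this case, the degrees of the basic invariants are those of $\bbk[\te]^W$ together with the degrees of a
homogeneous basis of $M(\q)$.
\end{thm}

Up to a central summand, the algebras in (a) have a maximal torus of dimension at most two.
Neither condition can be omitted, and ``two'' cannot be replaced by ``one''.

For quadratic Lie algebras one arrives at the free arrangements of Saito and Terao, and at all of them.

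\begin{thm}\label{t:B}
\leavevmode
\begin{itemize}
\item[\sf (i)] Let $\q$ be quadratic, with commutative Cartan subalgebras. If $\bbk[\q]^Q$ is polynomial,
with basic invariants of degrees $d_1,\dots,d_l$, then $\cA(\q)$ is free and its exponents form a
submultiset of $\{d_1-1,\dots,d_l-1\}$.
\item[\sf (ii)] Let $\p$ be a Lie algebra with $\p^\te=\te$. The adjoint invariants of $\p\ltimes\p^*$
form a polynomial algebra if and only if $\cA(\p)$ is free.
\item[\sf (iii)] A central arrangement over $\bbk$ is free if and only if it is the root arrangement of a
quadratic Lie algebra with commutative Cartan subalgebras and a polynomial algebra of invariants.
\end{itemize}
\end{thm}

For quadratic $\q$, the algebra $\bbk[\q]^Q$ is isomorphic to the algebra of coadjoint invariants,
and hence to the centre of the enveloping algebra \cite{duflo}. So Theorem~\ref{t:B} is a result about
these algebras as well. Part (ii) concerns the passage $\p\leadsto\p\ltimes\p^*$, whose effect on the
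\emph{field} of invariants was described in \cite[\S\,5]{p07}.

The rule of Shapiro, Steinberg and Kostant \cite{ko59} for the exponents extends too.

\begin{thm}\label{t:C}
Let $\p$ be an algebraic Lie algebra and $\be=\te\oplus\n$ a Borel subalgebra, where $\n$ is the ideal of
nilpotent elements of $\be$. Suppose that $[\be,e]=\n$ for some $e\in\n$. Let $n_1,n_2,\dots$ be the
dimensions of the successive quotients of the lower central series of $\n$. Then $n_1\ge n_2\ge\dots$,
the arrangement $\cA(\p)$ is free, and its non-zero exponents form the dual partition. Moreover,
$\p\ltimes\p^*$ has a polynomial algebra of invariants.
\end{thm}

For quotients of a Borel subalgebra of a simple Lie algebra, the assertion on $\cA(\p)$ is the theorem
of Abe, Barakat, Cuntz, Hoge and Terao \cite{abcht} on ideal arrangements, conjectured by Sommers and
Tymoczko \cite{st}. Our proof is short and gives a basis by a closed formula.

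The field $\bbk(\q)^Q$ is rational for every $\q$ (Theorem~\ref{t:field}). The algebra of invariants can
behave much worse. Hilbert's fourteenth problem has a negative answer for adjoint representations,
already one step beyond the commutative radicals of \cite{p07}.

\begin{thm}\label{t:D}
In each of the following classes there is an algebraic Lie algebra $\q$, with unipotent radical of
nilpotency class two, such that $\bbk[\q]^Q$ is not finitely generated:
\begin{itemize}
\item[\sf (i)] solvable quadratic Lie algebras of dimension $60$ with commutative Cartan subalgebras;
\item[\sf (ii)] perfect quadratic Lie algebras with commutative Cartan subalgebras;
\item[\sf (iii)] Lie algebras of unipotent groups of dimension $34$.
\end{itemize}
In case {\sf (iii)}, the algebra of class functions $\bbk[Q]^Q$ is not finitely generated either.
\end{thm}

The examples in (i) and (ii) are of the form $\p\ltimes\p^*$ with $\p=\g\ltimes V$, so they arise by
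composing the two constructions considered in \cite{p07}. For coadjoint invariants of general Lie algebras,
counterexamples have long been derived from Nagata's \cite[4.9.20]{dix}. We too reduce to an action of
Nagata's type, namely one due to Totaro \cite{totaro}.

Several of our tools have precedents. Lemma~\ref{l:slice} is a non-reductive form of the usual descent to
the centraliser of a semisimple element. Descriptions of invariants one root at a time, as in
Proposition~\ref{p:local}, appear in \cite{serg} for superalgebras and in \cite{knv} for covariants.
Douglass \cite{doug} related the adjoint representation of a reductive group to the freeness of restricted
Weyl arrangements. Lifting generators by a vanishing $H^1$ is familiar from Yoshinaga's freeness
criterion \cite{yosh}. Symmetric algebras of toric vector bundles were linked with Nagata's examples in
\cite{ghps}. The fibres of the quotient morphism, which are the other main subject of \cite{p07}, are not
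studied here.

\section{Preliminaries}\label{s:prelim}

\noindent
{\bf (I)} Let $Q=G\ltimes U$ be a connected linear algebraic group, with $G$ reductive and $U$ unipotent,
and let $T\subset G$ be a maximal torus. Put $\ut=\Lie U$. We work with
\[
\q=\g\ltimes\ut\subset\Lie Q,
\]
where $\g\subset\Lie G$ is a subalgebra that contains $[\Lie G,\Lie G]$ and does not lie in the Lie algebra
of a proper closed subgroup of $G$. Such a $\q$ is called \emph{almost algebraic}. A reader interested
only in algebraic Lie algebras may take $\g=\Lie G$ throughout.

The ideal $\q$ contains all nilpotent elements of $\Lie Q$, hence the semisimple part $x_{ss}$ of every
$x\in\q$. The graded algebra
\[
R(\q):=\bbk[\q]^Q=\bbk[\q]^\q
\]
depends only on $\q$. Put $\te=\g\cap\Lie T$, $r=\dim\te$ and $S=\bbk[\te]$. The smallest torus whose Lie
algebra contains $\te$ is $T$. The \emph{roots} are the non-zero weights of $\te$ in $\q$, and
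$\cA(\q)$, $\q^X$ and $\h=\te\oplus\z$ are as in the Introduction.

For a flat $X$, let $\delta_X\in S$ be the product of the roots that do not vanish identically on $X$,
and put $\Omega_X=\{t\in\te\mid\delta_X(t)\ne0\}$. Thus $\Omega_\te$ is the complement of the
arrangement. The centralisers $Q^t$ ($t\in\te$) and $Q^X$ are centralisers of tori, hence connected.
If $t\in\Omega_X$, then $\q^t\subset\q^X$ and $Q^t\subset Q^X$. The pair $(Q^X,\q^X)$ is of the same kind
as $(Q,\q)$, with the same $\te$ and $\h$, and $\cA(\q^X)$ consists of the hyperplanes of $\cA(\q)$
that contain $X$.

The sets $\Omega_X$ with $\codim X\le j$ cover $\te$ up to a closed subset of codimension at least $j+1$.
In particular, every free $S$-module $F$, of any rank, satisfies
\begin{equation}\label{e:hartogs}
F=\bigcap_{\codim X\le1}F[1/\delta_X].
\end{equation}

We use the following results of Chevalley and Kostant \cite{ko63}. The algebra $\bbk[\g]^G\simeq S^W$ is
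polynomial. Both $S$ and $\bbk[\g]$ are free modules over it. The scheme-theoretic fibres of
$\g\to\te/W$ are reduced, irreducible and normal. The projection $\q\to\g$ makes $S^W$ a subalgebra
of $R(\q)$.

\smallskip\noindent
{\bf (II)} Let $\cA$ be a finite set of linear hyperplanes in $\te$. We regard the elements of
$S\otimes\te$ as polynomial maps $\te\to\te$. The \emph{logarithmic vector fields} form the module
\[
D(\cA)=\{\theta\in S\otimes\te\mid\theta(H)\subset H\ \text{ for all }H\in\cA\}.
\]
For $H=\ker\ap$, the condition says that $\ap$ divides $\ap\circ\theta$. The arrangement is \emph{free}
if $D(\cA)$ is a free $S$-module, and then the degrees of the maps in a homogeneous basis are its
\emph{exponents}. By Saito's criterion \cite[Thm.\,4.23]{ot}, homogeneous
$\theta_1,\dots,\theta_r\in D(\cA)$ form a basis if they are independent over $S$ and
$\sum\deg\theta_i=\#\cA$. The module $D(H):=D(\{H\})$ is freely generated by a basis of $H$, viewed as
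constant maps, and the identity map of $\te$.

\section{Centralisers of flats and rational invariants}\label{s:local}

\noindent
Put $\widetilde\q=\q\times_{\te/W}\te$, with $Q$ acting on the first factor. By Kostant's results,
$\bbk[\widetilde\q]$ is a free $S$-module and the fibres of $\widetilde\q\to\te$ are normal and irreducible.
Hence $\widetilde\q$ is a normal irreducible variety. Every semisimple element of $\q$ is conjugate to an
element of $\te$, so
\[
\widetilde\q=\{(x,t)\in\q\times\te\mid x_{ss}\in Q{\cdot}t\}.
\]
Since $S$ is free over $S^W$, we have
\[
\tR(\q):=\bbk[\widetilde\q]^Q=S\otimes_{S^W}R(\q).
\]
For every flat $X$ there are inclusions $\h\simeq\widetilde\h\subset\widetilde{\q^X}\subset\widetilde\q$.

\begin{lm}\label{l:slice}
The natural morphism $Q\times^{Q^X}\widetilde{\q^X}\to\widetilde\q$ is an isomorphism over $\Omega_X$.
\end{lm}
\begin{proof}
The source is irreducible and the target is normal. By Zariski's main theorem it is enough to check
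bijectivity over a point $t\in\Omega_X$. If $(x,t)\in\widetilde\q$, then $x$ is conjugate to $t+n$ with $n$
nilpotent and $n\in\q^t\subset\q^X$. This gives surjectivity. Suppose that $(y,t)$ and $(y',t)$ lie in
$\widetilde{\q^X}$ and $y'=g{\cdot}y$ with $g\in Q$. Both $y_{ss}$ and $y'_{ss}$ lie in $Q^X{\cdot}t$,
whence $g\in Q^XQ^tQ^X=Q^X$. This gives injectivity.
\end{proof}

\begin{prop}\label{p:local}
\leavevmode
\begin{itemize}
\item[\sf (i)] Restriction identifies $\tR(\q)$ with the $S$-subalgebra of $R(\h)$ generated by the
functions $f|_\h$, $f\in R(\q)$.
\item[\sf (ii)] For every flat $X$, we have $\tR(\q)\subset\tR(\q^X)$ and
$\tR(\q)[1/\delta_X]=\tR(\q^X)[1/\delta_X]$.
\item[\sf (iii)] $\displaystyle\tR(\q)=\bigcap_{\codim X\le1}\tR(\q^X)[1/\delta_X]
=\bigcap_{\codim X\le1}\tR(\q^X)$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{l:slice}, the restriction map $\tR(\q)\to\tR(\q^X)$ becomes bijective when $\delta_X$ is
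inverted. It is injective, because $\tR(\q)$ is a domain. This proves (ii), and (i) is the case $X=\te$.
The first equality in (iii) follows from (ii) and \eqref{e:hartogs} with $F=\bbk[\widetilde\q]$.
The last intersection lies between the other two terms.
\end{proof}

From now on, all the algebras $\tR(\q^X)$ are regarded as subalgebras of $R(\h)$. As $\h$ is the direct sum
of the Lie algebras $\te$ and $\z$, we have $R(\h)=S\otimes C$, where $C=\bbk[\z]^\z$. A subscript $+$
denotes the part of positive degree. Put
\[
m=\trdeg C,\qquad J=S\otimes C_+,\qquad I(\q)=\tR(\q)\cap J.
\]
Thus $J$ is the ideal of $R(\h)$ of functions vanishing on $\te$. By Proposition~\ref{p:local},
$\trdeg R(\q^X)=r+m$ for every flat $X$, and likewise $\trdeg R(\q)=r+m$. The minimal number of homogeneous
generators of $R(\q)$ is $\nu(\q)=\dim R(\q)_+/R(\q)_+^2$, possibly infinite. The algebra $R(\q)$ is
polynomial if and only if $\nu(\q)=r+m$.

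\begin{lm}\label{l:gen}
\leavevmode
\begin{itemize}
\item[\sf (i)] $R(\q)$ is polynomial if and only if $\tR(\q)=S[y_1,\dots,y_m]$ for some homogeneous
$y_i\in J$. The $y_i$ are then algebraically independent over $S$, and the degrees of the basic invariants
of $R(\q)$ are those of $S^W$ together with the $\deg y_i$.
\item[\sf (ii)] $\nu(\q^X)\le\nu(\q)$ for every flat $X$. Hence finite generation and polynomiality
pass from $R(\q)$ to $R(\q^X)$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Write $R=R(\q)$ and $I=I(\q)$. We have $R=S^W\oplus I_0$, where $I_0$ is the ideal of invariants
vanishing on $\te$, and $I=S\otimes_{S^W}I_0$. Therefore
\begin{equation}\label{e:gen}
R_+/R_+^2\simeq S^W_+/(S^W_+)^2\ \oplus\ I/(I^2+S_+I)
\end{equation}
as graded spaces. By the graded Nakayama lemma, homogeneous elements of $I$ generate $\tR(\q)=S\oplus I$ as
an $S$-algebra exactly when they span the last summand. The assertion follows, as $\trdeg_S\tR(\q)=m$.

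(ii) Let $N(\q)$ be the graded $S$-module $I(\q)/I(\q)^2$. By \eqref{e:gen}, its fibre at $0\in\te$ has
dimension $\nu(\q)-r$, and by Nakayama's lemma no other fibre is larger. Choose $s\in X\cap\Omega_X$.
By Proposition~\ref{p:local}(ii), $N(\q)$ and $N(\q^X)$ have the same fibre at $s$. Since $s$ is central in
$\q^X$, translation by $s$ preserves $\tR(\q^X)$ and $I(\q^X)$. So the fibres of $N(\q^X)$ at $s$ and
at $0$ have equal dimensions.
\end{proof}

The field of invariants is easier to handle, and no generic stabiliser is needed.

\begin{thm}\label{t:field}
For every $\q$, the field $\bbk(\q)^Q$ is purely transcendental over $\bbk$.
\end{thm}
\begin{proof}
Put $Z=\exp\z$. An element of $Q$ that moves one point of $\Omega_\te+\z$ to another normalises
$Q^\te=T\times Z$. Hence it lies in $N_Q(T)=N_G(T)\ltimes Z$. Since $Q{\cdot}\h$ is dense in $\q$ by
Lemma~\ref{l:slice}, the map $Q\times^{N_Q(T)}\h\to\q$ is birational. Thus
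$\bbk(\q)^Q\simeq\bbk(\te\oplus\z)^{W\ltimes Z}$.

The field $F=\bbk(\te)^W$ is purely transcendental over $\bbk$. By Galois descent,
$\z_F=(\bbk(\te)\otimes\z)^W$ is an $F$-form of the nilpotent Lie algebra $\bbk(\te)\otimes\z$, and
$\bbk(\te\oplus\z)^W=F(\z_F)$. A function is $Z$-invariant exactly when it is annihilated by
$\bbk(\te)\otimes\z$, or equivalently by $\z_F$. So $\bbk(\q)^Q$ is the field of invariants of
$\exp(\ad\z_F)$ in $F(\z_F)$. This group is triangular in a suitable $F$-basis. By Miyata's theorem
\cite{miyata}, the invariant field of a triangular linear group over any field $F$ is purely
transcendental over $F$.
\end{proof}

\section{A criterion for polynomiality}\label{s:crit}

\noindent
Put $E=C_+/C_+^2$, so that $J/J^2=S\otimes E$. Let
\[
\ell:R(\h)=S\oplus J\longrightarrow S\otimes E
\]
be the $S$-linear map that kills $S$ and is the natural projection on $J$. It preserves degrees. If $\h$ is
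commutative, then $E=\z^*$ and $\ell(f)$ is the part of $f$ of degree one on $\z$.

\begin{df}\label{df:M}
Set $L(\q)=\ell(\tR(\q))$ and $M(\q)=\bigcap_{\codim X\le1}L(\q^X)\subset S\otimes E$.
\end{df}

By Proposition~\ref{p:local}(ii), $L(\q)\subset L(\q^X)$, with equality once $\delta_X$ is inverted.
Applied to $\q^H$, where $H=\ker\ap$, this gives $L(\q^H)[1/\ap]=S[1/\ap]\otimes E$. Hence the hyperplanes
that do not contain $X$ impose no condition over $\Omega_X$, and
\begin{equation}\label{e:Mloc}
M(\q)[1/\delta_X]=M(\q^X)[1/\delta_X].
\end{equation}

\begin{lm}\label{l:poly}
Suppose that $R(\q)$ is polynomial, and let $y_1,\dots,y_m$ be as in Lemma~\ref{l:gen}. Then
\begin{itemize}
\item[\sf (i)] $\bbk(\te)\otimes_S R(\h)=\bbk(\te)[y_1,\dots,y_m]$, and the ideal $\bbk(\te)\otimes_SJ$ is
generated by the $y_i$;
\item[\sf (ii)] $\tR(\q)\cap J^k$ is the $k$-th power of the ideal $(y_1,\dots,y_m)$ of $\tR(\q)$;
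\item[\sf (iii)] $M(\q)=L(\q)$, and this module is free with basis $\ell(y_1),\dots,\ell(y_m)$.
\end{itemize}
\end{lm}
\begin{proof}
The equality in (i) is a consequence of Proposition~\ref{p:local}(ii). The $y_i$ generate a maximal ideal
of this ring, and it is contained in the proper ideal $\bbk(\te)\otimes_SJ$. This proves (i), and (ii)
follows from it. The $\ell(y_i)$ generate $L(\q)$, and by (i) they form a basis of $\bbk(\te)\otimes E$.
So $L(\q)$ is free. Finally, $L(\q)\subset M(\q)\subset L(\q)[1/\delta_X]$ whenever $\codim X\le1$,
and \eqref{e:hartogs} gives $L(\q)=M(\q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Lemmas~\ref{l:gen} and \ref{l:poly} give the necessity of (a) and (b) and the assertion on degrees.
Assume now that (a) and (b) hold. Taking $X=\te$ in (a) shows that $C$ is polynomial, so
$J^k/J^{k+1}=S\otimes\Sym^kE$ and $\dim E=m$. By \eqref{e:Mloc}, the free module $M=M(\q)$ has rank $m$.
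Hence $\Sym^k_SM$ is a free submodule of $J^k/J^{k+1}$.

Let $\Omega$ be the union of the $\Omega_X$ with $\codim X\le2$. Its complement in $\te$ has codimension at
least three, so
\begin{equation}\label{e:H1}
H^0(\Omega,\cO)=S,\qquad H^1(\Omega,\cO)=0.
\end{equation}
Let $\cF^k$ be the quasi-coherent sheaf on $\Omega$ given by the $S$-module $\tR(\q)\cap J^k$. On each of our
sets $\Omega_X$, it agrees with the sheaf defined in the same way by $\q^X$. Lemma~\ref{l:poly} for
$\q^X$, together with \eqref{e:Mloc}, shows that
\begin{equation}\label{e:gr}
\cF^k/\cF^{k+1}=\cO_\Omega\otimes_S\Sym^k_SM\quad\text{inside}\quad\cO_\Omega\otimes_SJ^k/J^{k+1}.
\end{equation}

\smallskip\noindent
{\bf Claim.} {\sl Every homogeneous $\mu\in M$ equals $\ell(f)$ for a homogeneous $f\in I(\q)$.}

\smallskip\noindent
{\sl Proof of the claim.} Let $d=\deg\mu$. The module $J/J^k$ is free, so $H^0(\Omega,\cF^1/\cF^k)$ is a
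submodule of it. This submodule is graded, because the $\delta_X$ are homogeneous. For $k=2$ it equals $M$.
By \eqref{e:H1} and \eqref{e:gr}, all the maps
\[
H^0(\Omega,\cF^1/\cF^{k+1})\to H^0(\Omega,\cF^1/\cF^{k})
\]
are onto. Hence $\mu$ has compatible lifts $\mu_k\in H^0(\Omega,\cF^1/\cF^k)$ of degree $d$, for all $k\ge2$.
If $k>d$, then $J^k$ has no non-zero elements of degree $d$. So all the $\mu_k$ are represented by a single
$f\in J$ of degree $d$, and $\ell(f)=\mu$.

Fix a flat $X$ of codimension at most two, and write $\tR(\q^X)=S[y_1,\dots,y_m]$. By
Lemma~\ref{l:poly}(i), $f$ is a polynomial in the $y_i$ with coefficients in $\bbk(\te)$. For every $k$,
it is congruent to an element of $S[1/\delta_X][y_1,\dots,y_m]$ modulo $(y_1,\dots,y_m)^k$. Therefore all
its coefficients lie in $S[1/\delta_X]$, that is, $f\in\tR(\q^X)[1/\delta_X]$. Now
Proposition~\ref{p:local}(iii) gives $f\in\tR(\q)$, and the claim is proved.

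\smallskip
Choose homogeneous $f_1,\dots,f_m\in I(\q)$ such that the $\ell(f_i)$ form a basis of $M$. Let
$g\in\tR(\q)\cap J^k$ be homogeneous of degree $d$. By \eqref{e:H1} and \eqref{e:gr}, its class in
$J^k/J^{k+1}$ lies in $\Sym^k_SM$. Subtracting a homogeneous element of $S[f_1,\dots,f_m]$, we can therefore
move $g$ into $J^{k+1}$. After finitely many steps we reach an element of degree $d$ in $J^{d+1}$, which is
zero. Thus $\tR(\q)=S[f_1,\dots,f_m]$, and Lemma~\ref{l:gen}(i) completes the proof.
\end{proof}

For a commutative radical $\ut=V$, the description of the invariants in \cite[Thm.\,6.2]{p07} shows that
$M(\q)=S\otimes_{S^W}\operatorname{Mor}_G(\g,V^*)$. In that case (b) is Kostant's theorem on the freeness of
modules of covariants. The next example shows that the flats of codimension two are needed in (a).

\begin{ex}\label{ex:two}
Let $\de$ have the basis $h,e,f,c$, where $[h,e]=e$, $[h,f]=-f$, $[e,f]=c$ and $c$ is central. The basic
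invariants at $th+xe+yf+zc$ are $t$ and $tz+xy$. By \cite[Thm.\,7.1]{p07}, the basic invariants of
$\de[\eps]=\de\otimes\bbk[\eps]/(\eps^2)$ are the coefficients of the same two expressions.

Let $\de'$ be a second copy of $\de$, and put $\q=(\de[\eps]\oplus\de')/\bbk(c-c')$. Write the elements of
$\h$ as $(t_1+\eps z_0)h+t_2h'+(z_1+\eps z_2)c$. There are two root hyperplanes $H_i=\{t_i=0\}$, and
\[
\tR(\q^{H_1})=S[z_0,\ t_1z_1,\ t_1z_2+z_0z_1],\qquad\tR(\q^{H_2})=S[z_0,\ t_2z_1,\ z_2].
\]
Both algebras are polynomial, and $M(\q)$ is free with basis $z_0$, $t_1t_2z_1$, $t_1z_2$. A quadratic element
$g$ of the first algebra with $\ell(g)=t_1z_2$ involves the monomial $z_0z_1$, and no element of the second
algebra does. Hence $L(\q)\ne M(\q)$, and $R(\q)$ is not polynomial.
\end{ex}

\section{Quadratic Lie algebras and their root arrangements}\label{s:quad}

\noindent
We first show that $D(\cA(\q))$ is a direct summand of the module spanned by the gradients of the
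invariants.

\begin{proof}[Proof of Theorem~\ref{t:B}{\sf (i)}]
The invariant form $(\ ,\ )$ is non-degenerate on every $\q^X$. We use it to identify $\h$ with
$\h^*=\te^*\oplus\z^*$. Let $f\in R(\q)$ and $t\in\te$. The gradient $\nabla f:\q\to\q$ is equivariant, so
\begin{equation}\label{e:grad}
[\q^t,\nabla f(t)]=0.
\end{equation}
In particular, $\nabla f(t)$ lies in $\h$ and is the gradient of $f|_\h$ at $t$. Let
$\Gamma(\q)\subset S\otimes\h$ be the $S$-module generated by the maps $\nabla f|_\te$, $f\in R(\q)$.
As $\h$ is commutative, the decomposition $R(\q)=S^W\oplus I_0$ from the proof of Lemma~\ref{l:gen} gives
\[
\Gamma(\q)=S{\cdot}d(S^W)\oplus L(\q)\ \subset\ (S\otimes\te^*)\oplus(S\otimes\z^*).
\]
By Lemma~\ref{l:poly}, $\Gamma(\q)$ is free. It has a basis of maps of degrees $d_1-1,\dots,d_l-1$.

For every flat $X$, we have
\begin{equation}\label{e:Gloc}
\Gamma(\q)[1/\delta_X]=\Gamma(\q^X)[1/\delta_X].
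\end{equation}
We already know this for the second summand. For the first, let $W_X$ be the Weyl group of $\g^X$.
The Jacobian of basic invariants of $W$ with respect to those of $W_X$ is, up to a scalar, the product of
the positive roots of $\g$ that do not vanish on $X$. It is invertible on $\Omega_X$.

Let $H\in\cA(\q)$. Every $s\in H$ is central in $\q^H$, so the functions $x\mapsto(s,x)$ belong to $R(\q^H)$,
and so does $x\mapsto\frac12(x,x)$. On $\te$, their gradients are the constant maps with values in $H$ and
the identity map. Thus $D(H)\subset\Gamma(\q^H)$. We also have $\Gamma(\h)=S\otimes\h$. Now \eqref{e:Gloc}
and \eqref{e:hartogs} yield
\[
D(\cA(\q))\subset\Gamma(\q).
\]

Let $p:S\otimes\h\to S\otimes\te$ be the projection along $S\otimes\z$. Take $f\in R(\q)$, a root $\ap$ and
$t\in\ker\ap$, and write $\nabla f(t)=a+z$ with $a\in\te$, $z\in\z$. By \eqref{e:grad}, $\ad(a+z)$ vanishes on
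the root space $\q_\ap$. Since $\ad z$ is nilpotent, $\ap(a)=0$. So $p$ maps $\Gamma(\q)$ into $D(\cA(\q))$,
and it is the identity on $D(\cA(\q))$.

Hence $D(\cA(\q))$ is a graded direct summand of $\Gamma(\q)$. Both it and its complement are graded
projective modules, hence free. Their homogeneous bases together form a basis of $\Gamma(\q)$, which gives
the assertion on exponents.
\end{proof}

We turn to the converse. Let $\p$ be almost algebraic with $\p^\te=\te$. Its \emph{double}
$\q=\p\ltimes\p^*$ is almost algebraic, with the same reductive part. It is quadratic, an invariant
quadratic form being $(x,\xi)\mapsto\langle x,\xi\rangle$. Its Cartan subalgebra $\h=\te\oplus\te^*$ is
commutative, and $\cA(\q)=\cA(\p)$.

We identify $\theta\in S\otimes\te$ with the function $(t,\zeta)\mapsto\langle\theta(t),\zeta\rangle$ on $\h$.
This raises degrees by one, and $R(\h)=\Sym_S(S\otimes\te)$. For any arrangement $\cA$ in $\te$, put
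\[
\cR(\cA)=\{f\in\bbk[\te\oplus\te^*]\mid f\in\Sym_SD(H)\ \text{ for all }H\in\cA\}.
\]

\begin{thm}\label{t:double}
Let $\q=\p\ltimes\p^*$ with $\p^\te=\te$, and put $\cA=\cA(\p)$. Then $\tR(\q)=\cR(\cA)$ and
$M(\q)=D(\cA)$. If $\cA$ is free with exponents $e_1,\dots,e_r$, then $R(\q)$ is polynomial, and its
degrees are those of $S^W$ together with $e_1+1,\dots,e_r+1$.
\end{thm}
\begin{proof}
Let $\ap$ be a root of $\p$ and $H=\ker\ap$. Then $\q^H$ is the double of $\p^H$. Choose a basis
$s_1,\dots,s_{r-1}$ of $H$. The functions
\[
y_i(x,\xi)=\langle s_i,\xi\rangle\quad(i<r),\qquad y_r(x,\xi)=\langle x,\xi\rangle
\]
are invariants of $\q^H$, and their restrictions to $\h$ form a basis of $D(H)$. So
$A:=\Sym_SD(H)=S[y_1,\dots,y_r]$ is contained in $\tR(\q^H)$, and $A[1/\ap]=R(\h)[1/\ap]$.

Suppose that $A\ne\tR(\q^H)$. Then some $g\in A\setminus\ap A$ is divisible by $\ap$ in $\tR(\q^H)$. Take a
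non-zero $v\in\p_\ap$. For $s\in H$ and $\xi\in(\p^H)^*$, the point $((s+v,\xi),s)$ lies in
$\widetilde{\q^H}$, and $g$ vanishes there. The vectors $s_1,\dots,s_{r-1},s+v$ are linearly independent,
so for each $s$ the values of $y_1,\dots,y_r$ at these points are arbitrary. Hence all coefficients of $g$,
as a polynomial in the $y_i$, vanish on $H$. This contradicts $g\notin\ap A$.

Thus $\tR(\q^H)=\Sym_SD(H)$ and $L(\q^H)=D(H)$. Intersecting over $H$ and using
Proposition~\ref{p:local}(iii), we obtain the first assertion. If $\cA$ is free, then $\Sym_SD(\cA)$ is a
free $S$-module contained in $\cR(\cA)$. The two coincide over every $\Omega_X$ with $\codim X\le1$, so they
are equal by \eqref{e:hartogs}. It remains to apply Lemma~\ref{l:gen}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}{\sf (ii), (iii)}]
Part (ii) follows from part (i) and Theorem~\ref{t:double}. For (iii), let
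$\cA=\{\ker\ap_1,\dots,\ker\ap_N\}$ be any arrangement in a space $\te$, and put
\[
\p_\cA=\te\ltimes(\bbk v_1\oplus\dots\oplus\bbk v_N),\qquad[t,v_a]=\ap_a(t)v_a,\qquad[v_a,v_b]=0.
\]
This Lie algebra is almost algebraic, and it is algebraic if the $\ap_a$ have rational coefficients in some
basis. It satisfies $\p_\cA^\te=\te$ and $\cA(\p_\cA)=\cA$. Hence (iii) follows from (i) and (ii).
\end{proof}

\begin{rmks}\label{r:quad}
1. For the double of $\p_\cA$, the invariant attached to $\theta\in D(\cA)$ is
\[
\Bigl(t+\sum_a x_av_a,\ \zeta+\sum_a\xi_av_a^*\Bigr)\ \longmapsto\
\langle\theta(t),\zeta\rangle+\sum_a\frac{\ap_a(\theta(t))}{\ap_a(t)}\,x_a\xi_a .
\]

2. Arrangements of rank at most two are free. So the doubles in Theorem~\ref{t:double} always satisfy
condition (a) of Theorem~\ref{t:A}. Condition (b) fails, for instance, for four planes in general position
in $\bbk^3$. The double of $\p_\cA$ then has dimension $14$.

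3. The roots of the characteristic polynomial of a free arrangement are its exponents
\cite[Thm.\,4.137]{ot}. Theorem~\ref{t:B}(i) therefore gives a combinatorial obstruction. If $\q$ is
quadratic with commutative Cartan subalgebras, and the characteristic polynomial of $\cA(\q)$ does not split
over $\mathbb Z$, then the centre of the enveloping algebra of $\q$ is not polynomial.

4. Let $\p\subset\mathfrak{gl}_n$ be the incidence algebra of a finite poset. Then $\cA(\p)$ is the
arrangement of the comparability graph, and a graphic arrangement is free exactly when the graph is
chordal \cite{er}. So $\p\ltimes\p^*$ has a polynomial algebra of invariants if and only if the
comparability graph is chordal.

5. Terao's conjecture says that freeness depends only on the lattice of flats. Over $\bbk$, it is now
equivalent to the same statement for the polynomiality of $R(\p_\cA\ltimes\p_\cA^*)$. A counterexample over
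a finite field has recently been given \cite{tsujie}. As far as we know, the conjecture is open in
characteristic zero.
\end{rmks}

\section{Regular nilpotent elements and exponents}\label{s:reg}

\noindent
In this section we obtain logarithmic vector fields from the centralisers of the points of $e+\te$.

\begin{proof}[Proof of Theorem~\ref{t:C}]
The algebra $\be$ contains the unipotent radical of $\p$ and a Borel subalgebra of its reductive part. Hence
$\cA(\p)=\cA(\be)$ and $\p^\te=\be^\te$.

1. \emph{A grading.} There is $h\in\be$ with $[h,e]=e$. Its semisimple part has the same property, so after a
conjugation we may assume that $h\in\te$. Let $\be_c$ and $\n_c$ be the $c$-eigenspaces of $\ad h$. Then
$\n_c=[e,\be_{c-1}]$, and $\be_{c-1}=\n_{c-1}$ unless $c=1$. So $\n_c\ne0$ is possible only for a positive
integer $c$. It follows that $\be_0=\te$, in particular $\p^\te=\te$, and
\begin{equation}\label{e:grading}
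\n=\bigoplus_{j\ge1}\be_j,\qquad\be_j=(\ad e)^j\te.
\end{equation}
The $j$-th term of the lower central series of $\n$ is therefore $\bigoplus_{i\ge j}\be_i$. Hence
$n_j=\dim\be_j$ and $n_0:=r\ge n_1\ge n_2\ge\dots$. The centraliser $\be^e$ is graded, and its part of
degree $j$ has dimension $n_j-n_{j+1}$. Choose a basis $y_1,\dots,y_r$ of $\be^e$ with $y_i\in\be_{e_i}$.
The non-zero $e_i$ form the partition dual to $(n_1,n_2,\dots)$, and $\sum e_i=\dim\n$.

2. \emph{The vector fields.} Let $\sigma:\n\to\be$ be a linear right inverse of $\ad e$ that lowers degrees by
one. For $t\in\te$, we have on $\be$
\[
\ad(t+e)=\ad e\circ(1+\sigma\circ\ad t),
\]
and the second factor is unipotent. So $[\be,t+e]=\n$, and the vectors $(1+\sigma\circ\ad t)^{-1}y_i$ form a
basis of $\be^{t+e}$. Their components in $\te$ are
\begin{equation}\label{e:basis}
\theta_i(t)=(-\sigma\circ\ad t)^{e_i}y_i .
\end{equation}
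The map $\theta_i$ is homogeneous of degree $e_i$. If $t\in\Omega_\te$, then $\ad(t+e)$ is invertible on $\n$,
so $\be^{t+e}$ projects injectively to $\te$. Hence $\theta_1,\dots,\theta_r$ are independent over $S$.

3. \emph{A root hyperplane.} Let $H\in\cA(\be)$ and $t\in H\cap\Omega_H$. The element $t+e$ is conjugate
under $\exp\n$ to $t+e'$ with $e'\in\n^H$. Since $\ad(t+e')$ preserves the eigenspaces of $\ad t$, the
equality $[\be,t+e']=\n$ gives $[\be^H,e']=\n^H\ne0$. Apply step 1 to the pair $(\be^H,e')$. The maximal
toral subalgebra obtained there contains the central subalgebra $H$ and an element $h'$ with $[h',e']=e'$.
So it equals $H\oplus\bbk h'$, and \eqref{e:grading} gives $\n^H=\bbk e'$.

This has two consequences. First, each hyperplane accounts for exactly one dimension of $\n$, so
$\#\cA(\be)=\dim\n=\sum e_i$. Second, $\be^{t+e'}=H\oplus\bbk e'$. Conjugation by $\exp\n$ does not change
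components in $\te$, so $\theta_i(t)\in H$. As $H\cap\Omega_H$ is dense in $H$, we get
$\theta_i\in D(\cA(\be))$.

By Saito's criterion, the maps \eqref{e:basis} form a basis of $D(\cA(\be))$. The last assertion of the
theorem follows from Theorem~\ref{t:double}.
\end{proof}

\begin{cl}[Abe--Barakat--Cuntz--Hoge--Terao \cite{abcht}]
Let $\Phi$ be a lower ideal in the poset of positive roots of a simple Lie algebra. The arrangement
$\{\ker\ap\mid\ap\in\Phi\}$ is free, and its non-zero exponents form the partition dual to the height
distribution of $\Phi$.
\end{cl}
\begin{proof}
Let $\be=\te\oplus\n$ be the Borel subalgebra and $e$ the sum of the simple root vectors. Then
$[\be,e]=\n$ \cite{ko59}. This equality passes to the quotient of $\be$ by the ideal spanned by the positive
root spaces outside $\Phi$. Apply Theorem~\ref{t:C} to the quotient.
\end{proof}

Here \eqref{e:basis} gives a basis for every ideal in every type. Another construction of bases is given
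in \cite{ehnt}.

\section{Algebras of invariants that are not finitely generated}\label{s:nfg}

\noindent
Let $\beta_1,\dots,\beta_9$ be the linear forms $iy_1+jy_2+y_3$, $i,j\in\{-1,0,1\}$, on $\bbk^3$. The
six-dimensional vector group
\[
K_0=\Bigl\{\kappa\in\bbk^9\ \Big|\ \sum_a\kappa_a\beta_a=0\Bigr\}
\]
acts on the pairs $(x,u)\in\bbk^9\oplus\bbk^9$ by $(x,u)\mapsto(x,u+\kappa x)$, where the product is
componentwise. Totaro \cite[Cor.\,5.1]{totaro} proved that
\begin{equation}\label{e:totaro}
\text{the algebra }\ \mathcal N:=\bbk[x,u]^{K_0}\ \text{ is not finitely generated.}
\end{equation}
The link with Section~\ref{s:quad} is that $\cR(\cA)$ is itself the invariant algebra of a vector group.

\begin{lm}\label{l:K}
Let $\ap_1,\dots,\ap_N$ be pairwise non-proportional non-zero linear forms spanning $\te^*$, and let $\cA$
be the arrangement of their kernels. Let $K=\{\kappa\in\bbk^N\mid\sum\kappa_a\ap_a=0\}$ act on
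$\te\oplus\bbk^N$ by $t\mapsto t$, $u_a\mapsto u_a+\kappa_a\ap_a(t)$. Then
$\cR(\cA)\simeq\bbk[\te\oplus\bbk^N]^K$.
\end{lm}
\begin{proof}
Put $\delta=\prod\ap_a$. The map
\[
\varphi:\Omega_\te\times\bbk^N\to\Omega_\te\times\te^*,\qquad
\varphi(t,u)=\Bigl(t,\ \sum_b\frac{u_b}{\ap_b(t)}\,\ap_b\Bigr),
\]
is a surjection of vector bundles, and its fibres are the $K$-orbits. So $\varphi^*$ identifies
$\bbk[\te\oplus\te^*][1/\delta]$ with $\bbk[\te\oplus\bbk^N]^K[1/\delta]$. Let $f$ belong to the former
algebra, and let $H=\ker\ap_a$. We claim that $\varphi^*f$ has no pole along $H\times\bbk^N$ if and only if
$f\in(\Sym_SD(H))[1/\delta_H]$.

If $\theta\in D(H)$, then $\varphi^*\theta=\sum_bu_b(\ap_b\circ\theta)/\ap_b$ has no such pole. This proves
one implication. For the other, choose a basis $\{\ap_b\}_{b\in B}$ of $\te^*$ with $a\in B$, and let
$\{\partial_b\}\subset\te$ be the dual basis. Each $\ap_b\partial_b$ lies in $D(H)$. On the subbundle where
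$u_b=0$ for $b\notin B$, the map $\varphi$ is an isomorphism and $\varphi^*(\ap_b\partial_b)=u_b$. So if
$\varphi^*f$ has no pole along $H\times\bbk^N$, then $f$ is a polynomial in the $\ap_b\partial_b$ with
coefficients in $S[1/\delta_H]$. The claim is proved.

By Theorem~\ref{t:double} and Proposition~\ref{p:local}(iii), applied to the double of $\p_\cA$, the
intersection of the algebras $(\Sym_SD(H))[1/\delta_H]$ is $\cR(\cA)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
(i) In $\bbk^{12}$, with coordinates $x_1,\dots,x_9,y_1,y_2,y_3$, let $\cA$ be the arrangement defined by the
eighteen forms
\[
x_a,\qquad x_a-\beta_a(y)\qquad(a=1,\dots,9).
\]
The linear relations among them are the pairs $(\kappa,-\kappa)$ with $\kappa\in K_0$. By Lemma~\ref{l:K},
$\cR(\cA)$ is the algebra of invariants of the $K_0$-action
\[
(x,y,u,u')\ \longmapsto\ \bigl(x,\ y,\ u+\kappa x,\ u'-\kappa(x-\beta(y))\bigr).
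\]
The projection to $(x,u)$ is equivariant, and so is its section $(x,u)\mapsto(x,0,u,-u)$. Hence $\cR(\cA)$ maps
onto $\mathcal N$, and by \eqref{e:totaro} it is not finitely generated.

Let $\q$ be the double of $\p_\cA$. It is solvable and algebraic, of dimension $2(12+18)=60$. Here $W$ is
trivial, so $R(\q)=\tR(\q)=\cR(\cA)$ by Theorem~\ref{t:double}.

\smallskip
(ii) View the eighteen forms above as vectors $\gamma_1,\dots,\gamma_{18}\in\mathbb Z^{12}$. Choose integral
linear forms $\lambda_1,\dots,\lambda_n$ on $\bbk^{12}$, each of them listed twice, such that for every $a$
the common kernel of the $\lambda_j$ that vanish at $\gamma_a$ is $\bbk\gamma_a$. Then
$\lambda=(\lambda_1,\dots,\lambda_n)$ is injective.

Take $G=(SL_2)^n$, and identify $\te^*$ with $\bbk^n$ by means of the fundamental weights. The subspace
$\Lambda=\lambda(\bbk^{12})\subset\te^*$ contains no root of $\g$, because each coordinate is repeated. Put
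\[
V_a=\Sym^{|\lambda_1(\gamma_a)|}\bbk^2\otimes\dots\otimes\Sym^{|\lambda_n(\gamma_a)|}\bbk^2,
\qquad V=V_1\oplus\dots\oplus V_{18}.
\]
Then $\lambda(\gamma_a)$ is a weight of $V_a$. Every weight of $V_a$ has $j$-th coordinate zero whenever
$\lambda_j(\gamma_a)=0$. So the weights of $V_a$ that lie in $\Lambda$ are multiples of $\lambda(\gamma_a)$.

Let $\q$ be the double of $\p=\g\ltimes V$. It is quadratic, with commutative Cartan subalgebra
$\te\oplus V^\te\oplus(V^*)^\te\oplus\te^*$. It is perfect, since it has no trivial $\g$-summand.
The annihilator $X\subset\te$ of $\Lambda$ is a flat, and $\p^X=\te\ltimes V^X$. By the above, $\p^X$ is the
direct sum of the commutative Lie algebra $X\oplus V^\te$ and a Lie algebra $\p'=\te'\ltimes V'$, where
$\te'$ is a complement to $X$ in $\te$, $V'$ has no zero weight, and $\cA(\p')\simeq\cA$. By
Theorem~\ref{t:double}, $R(\q^X)$ is a polynomial ring over $\cR(\cA)$, so it is not finitely generated.
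By Lemma~\ref{l:gen}(ii), neither is $R(\q)$.

In both (i) and (ii), $\q$ is the double of some $\g\ltimes V$. Its unipotent radical is
$V\oplus V^*\oplus\g^*$, in which the only non-zero brackets are $[V,V^*]\subset\g^*$. So the radical has
class two.

\smallskip
(iii) Let $\q=(K_0\oplus\bbk\oplus\bbk^9)\oplus(\bbk^9\oplus\bbk^9)$, with elements $(a,s,x;z,w)$. Make the
last two summands central, and put
\[
[(a',s',x'),(a,s,x)]=(a'x-ax',\ s'x-sx')\in\bbk^9\oplus\bbk^9 .
\]
This is a nilpotent Lie algebra of class two and dimension $34$. Let $Q$ be the corresponding unipotent
group. The element $\exp(a',s',x')$ fixes $(a,s,x)$ and adds the above bracket to $(z,w)$. On the open set
$s\ne0$, replace the coordinate $z$ by $u=z-aw/s$. The action becomes
\[
w\mapsto w+s'x-sx',\qquad u\mapsto u+(a'-s'a/s)\,x .
\]
Here $x'$ translates $w$ arbitrarily without changing $u$, while $a'-s'a/s$ runs over $K_0$. Therefore
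\[
R(\q)[1/s]=\bbk[K_0][s,s^{-1}]\otimes\mathcal N,
\]
and $R(\q)$ is not finitely generated. The exponential map identifies $\bbk[Q]^Q$ with $R(\q)$.
\end{proof}

We end with three questions that this paper leaves open.

$1^o$. Theorem~\ref{t:A} takes the Lie algebras with a maximal torus of dimension at most two as its input.
Can those among them with a polynomial algebra of invariants be classified, at least in the quadratic case?

$2^o$. For which doubles in Theorem~\ref{t:double} is the quotient morphism equidimensional? The arrangement
alone does not decide this. For the double of a semisimple Lie algebra the morphism is equidimensional
\cite[\S\,10]{p07}. For the double of $\p_\cA$, the invariants of Remark~\ref{r:quad}(1) with
$\deg\theta\ge2$ vanish wherever $t=0$, so equidimensionality fails as soon as some exponent exceeds one.

$3^o$. What takes the place of Theorem~\ref{t:B}(i) when the Cartan subalgebras are not commutative?

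\end{document}
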